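\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\bgot}{\mathfrak{b}}
\newcommand{\sgot}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\Pr0}{}
\newcommand{\Prm}{{\rm P}}
\newcommand{\Crm}{{\rm C}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\End}{{\rm End}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}

\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
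\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf An icosahedral obstruction\\ in the missing label problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the branching problems governed by Yangians, multiplicities are separated
by commutative subalgebras whose classical limits are algebraically
integrable. We prove that this method cannot be extended to the Kronecker
and plethysm problems. Let $\agot$ be the image of a sum of general linear
Lie algebras of sufficiently large ranks in $\g=\gl(V)$, where $V$ is an
irreducible polynomial representation of degree at least two.
We show that the Poisson centralizer $\Sr(\g)^{\agot}$ is not free over
any complete commutative subalgebra generated by Hamiltonians with
single-valued flows. For the embedding of $\gl_m\oplus\gl_n$ by the tensor
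product this holds whenever $m,n\geqslant 5$.
The obstruction is a symplectic surface with icosahedral symmetry
on which all such Hamiltonians are constant.
We also show that a free solution of the Kronecker labelling problem in all
ranks, algebraically integrable or not, would solve the labelling problem
for every finite irreducible linear group.
\end{abstract}

\section{Introduction}
\label{sec:int}
\setcounter{equation}{0}

Let $\agot$ be a reductive algebraic subalgebra of a complex reductive Lie
algebra $\g$. The multiplicity spaces which arise when finite-dimensional
$\g$-modules are restricted to $\agot$ carry an action of the centralizer
$\U(\g)^{\agot}$. A natural way to find bases of these spaces is to
diagonalize a large commutative subalgebra of the centralizer. The search
for such a subalgebra is the {\it missing label problem\/}, which goes back
to Racah~\cite{r:ll}. Its classical version asks for a {\it complete\/}
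Poisson-commutative subalgebra of $\Sr(\g)^{\agot}$, that is, for an
integrable system on the symplectic reductions of the coadjoint orbits.
The required number of generators was found by Peccia and
Sharp~\cite{ps:ni}; see Yakimova~\cite{y:cs} for the corresponding
bounds on the transcendence degree. The analogous existence statement for
compact homogeneous spaces is a conjecture of Bolsinov and
Jovanovi\'c~\cite{bj:ci}.

The general constructions known at present come from Yangians and loop algebras.
For the classical pairs $(\g_N,\g_M)$ the centralizer receives a
homomorphism from a Yangian or twisted Yangian (Olshanski~\cite{o:ty}), and the
multiplicity spaces become the skew representations studied by
Molev~\cite{m:sr}. Commuting operators are then supplied by the
Gelfand--Tsetlin and Bethe subalgebras; see Nazarov and
Olshanski~\cite{no:bs}. Jarvis and Zhang~\cite{jz:rg} obtained the missing label for
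$GL_3\supset O_3$ from a twisted Yangian. Tensor products are treated by the
Gaudin model~\cite{cfr:lg}, and Panyushev and Yakimova~\cite{py:pc} constructed
Poisson-commutative subalgebras for symmetric pairs.

Two features make the basic examples effective. The first is
{\it algebraic integrability\/}: the Hamiltonian flows are linear on
commutative algebraic groups, so that the solutions are
meromorphic functions of the complex time. For the Gelfand--Tsetlin system see
Kostant and Wallach~\cite{kw:gz}, and for the Gaudin system see Beauville~\cite{b:jc}.
The second is {\it freeness\/} of the ambient algebra over the commutative
subalgebra, as in Ovsienko's theorem~\cite{o:sn}. It guarantees that the
system stays complete at singular values of the parameters.

One would like to have such a theory for an arbitrary pair $(\g,\agot)$. The
main cases of interest are
\begin{equation}\label{mainpairs}
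\g=\gl(V),\qquad V=S^{\nu_1}\CC^{n_1}\ot\dots\ot S^{\nu_r}\CC^{n_r},
\end{equation}
where the $S^{\nu_i}$ are the Schur functors of nonempty partitions and
$\agot$ is the image of $\gl_{n_1}\oplus\dots\oplus\gl_{n_r}$.
The multiplicities include the Kronecker coefficients
($V=\CC^m\ot\CC^n$) and the plethysm coefficients ($r=1$).

In this paper we prove that there is no such theory. We use only a weak
consequence of algebraic integrability, which goes back to Kovalevskaya:
the $\agot$-invariant functions do not branch along the solutions.
A Hamiltonian with this property will be called {\it single-valued\/}.
Suppose that $|\nu_1|+\dots+|\nu_r|\geqslant 2$ and $n_i\geqslant 25\,|\nu_i|$ for all
$i$, or that $V=\CC^m\ot\CC^n$ or $V=\Lambda^2\CC^n$ with $m,n\geqslant 5$.
We construct a subalgebra $\sgot\cong\sll_2$ of $\g$ such that the restriction
\[
\Sr(\g)^{\agot}\to \Sr(\sgot)
\]
is a finite Poisson homomorphism which takes {\it every\/} single-valued
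Hamiltonian, of any degree, to a polynomial in the Casimir element
(Theorem~\ref{thm:ico}). It follows that $\Sr(\g)^{\agot}$ is not free over
any complete subalgebra generated by single-valued Hamiltonians
(Theorem~\ref{thm:main}). Thus, for the representations \eqref{mainpairs} of
large rank, this kind of integrability survives only in degree one.
For $V=\Lambda^2\CC^5$ we also give a statement which does not involve freeness:
all single-valued Hamiltonians are constant on an entire reduced space, which
corresponds to a sequence of plethysm multiplicity spaces
of unbounded dimension (Corollary~\ref{cor:quintic}).

The reason for the obstruction is the following. The points of $\sgot$ are fixed
by a finite group of symmetries, and a continuous flow has to carry these symmetries
along. We show in Section~\ref{sec:sv} that a flow which is
single-valued on the quotient of $\g$ must therefore be single-valued on $\sgot$
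itself. On the other hand, the normalizer of the finite group acts on $\sgot$
as the icosahedral group, and icosahedral Hamiltonians on $\sll_2$ have
branching solutions (Section~\ref{sec:ico}).
In Section~\ref{sec:cs} we prove that a free complete subalgebra remains
complete on subalgebras such as $\sgot$. This also shows that the Kronecker
problem contains the labelling problem for every finite irreducible linear group
(Theorem~\ref{thm:univ}).

Several ingredients are classical. Branching near a special
solution was used as a test of integrability by Ziglin~\cite{z:bs} and
Haine~\cite{h:ac}; see \cite{amv:ai} for the theory of algebraic integrability.
The stability of single-valuedness under limits is due to Painlev\'e and, in
geometric form, to Ghys and Rebelo~\cite{gr:sf}. Our finite group comes from
the Heisenberg symmetry of elliptic normal quintics; see Horrocks and
Mumford~\cite{hm:rt}. The isotropy statement of Section~\ref{sec:cs}
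is analogous to Laumon's theorem on the global nilpotent cone~\cite{l:ag}.

Our results do not settle the missing label problem in its unrestricted form,
nor the conjecture of \cite{bj:ci}. They leave open the existence of complete
subalgebras with branching flows, and of complete subalgebras which are not free.

\section{Single-valued Hamiltonians}
\label{sec:sv}
\setcounter{equation}{0}

\subsection{Preliminaries}

By a {\it pair\/} $(V,A)$ we mean a finite-dimensional complex vector space $V$
and a reductive algebraic subgroup $A\subset GL(V)$ which contains the scalars.
The group $A$ need not be connected. Put $\g=\gl(V)$ and
$\bar A=A/\CC^{\times}$, and let $\agot$ be the Lie algebra of $A$.
We identify $\g$ with $\g^*$ by the trace form, which is nondegenerate on $\agot$.
The {\it Poisson centralizer\/} is the graded algebra
\[
\Prm=\CC[\g]^A,\qquad
\{h,h'\}(x)=\tr x\,[\nabla h(x),\nabla h'(x)].
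\]
For connected $A$ this is the graded algebra associated with $\U(\g)^{\agot}$.

We recall some facts of invariant theory~\cite{mfk:gi}. Distinct closed
$A$-orbits are separated by $\Prm$. A point of $\g$ is {\it stable\/} if its
orbit is closed and its stabilizer in $\bar A$ is finite. The stable points form
a Zariski open set on which $\bar A$ acts properly, and the orbit of a stable point is a whole
fiber of the quotient map $\g\to\Spec\Prm$. We shall also use
{\it Luna's criterion\/}~\cite{l:ao}: if $x$ is fixed by a reductive subgroup
$L\subset A$, then the $A$-orbit of $x$ is closed if and only if its
$N_A(L)$-orbit is closed.

Each $h\in\Prm$ defines the {\it Euler equation\/}
\begin{equation}\label{euler}
\dot x=[\nabla h(x),x].
\end{equation}
Let $c$ be a loop in the complex time plane, based at $0$. Denote by
$\Omega_c\subset\g$ the set of initial values for which the solution of
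\eqref{euler} can be continued holomorphically along $c$, and by $T_c(x)$ the final
value of the solution starting at $x$. The set $\Omega_c$ is open and $A$-stable, and
the {\it return map\/} $T_c:\Omega_c\to\g$ is $A$-equivariant and locally
biholomorphic.

\begin{defin}\label{def:sv}
An element $h\in\Prm$ is {\it single-valued\/} if $\phi\circ T_c=\phi$ on $\Omega_c$ for
all loops $c$ and all $\phi\in\Prm$.
\end{defin}

By continuity, it is enough to verify this on a dense set of initial values.
In particular, $h$ is single-valued if all functions $\phi(x(t))$ extend
meromorphically to $t\in\CC$ for generic initial values. Hence
every Hamiltonian of an algebraically completely integrable system on
$\Spec\Prm$, in the sense of \cite{amv:ai}, is single-valued.
Note that the solution $x(t)$ itself is allowed to branch.

\begin{lem}\label{lem:res}
Let $L\subset A$ be a reductive subgroup and let $\sgot$ be an ideal of the Lie
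algebra $\g^L$ on which the trace form is nondegenerate. Then the restriction
$\Prm\to\CC[\sgot]$ is a Poisson homomorphism. The subspace $\sgot$ is invariant under
\eqref{euler}, and the induced equation is the Euler equation of $h|_{\sgot}$.
\end{lem}

\begin{proof}
For $x\in\sgot$ we have $\nabla h(x)\in\g^L$. The algebra $\g^L$ is the direct
sum of $\sgot$ and its orthogonal complement, and these two ideals commute. The component
of $\nabla h(x)$ in $\sgot$ is the gradient of $h|_{\sgot}$. All claims follow.
\end{proof}

\subsection{Sections and the lifting theorem}

We call a pair $(V',A')$ a {\it section\/} of $(V,A)$ if there is a reductive
subgroup $L\subset A$ with $V'=V^L$ such that the normalizer $N_A(L)$ and the
stabilizer of $V'$ in $A$ both have the image $A'$ in $GL(V')$.
Extending operators by zero on the $L$-stable complement of $V'$, we regard
$\g'=\gl(V')$ as an ideal of $\g^L$. Elements of $\Prm$ restrict to
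$A'$-invariants on $\g'$. By Luna's criterion, a point of $\g'$ with a closed
$A'$-orbit has a closed $A$-orbit.

\begin{prop}\label{prop:sec}
Suppose that $(V',A')$ is a section of $(V,A)$ and that $\g'$ has a stable point
for $A'$. If $h\in\Prm$ is single-valued, then $h|_{\g'}$ is single-valued
for the pair $(V',A')$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:res}, the return map of $h|_{\g'}$ is the restriction of
$T_c$. It is locally biholomorphic. So, for $x$ in a dense subset of
$\Omega_c\cap\g'$, both $x$ and $T_c(x)$ are invertible on $V'$ and stable for $A'$.
Their $A$-orbits are then closed and are not separated by $\Prm$. Hence
$T_c(x)=a\,x\,a^{-1}$ for some $a\in A$. Both operators have the image $V'$, so $a$
preserves $V'$. Thus $x$ and $T_c(x)$ are conjugate under $A'$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $(V',A')$ be a section of $(V,A)$, let $F\subset\bar A'$ be a finite subgroup
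with finite centralizer, and let $\sgot$ be a simple ideal of the Lie algebra
$(\g')^F$. Then all points of $\sgot$ have closed $A$-orbits, $\sgot$ is orthogonal to $\agot$,
and the restriction $\Prm\to\CC[\sgot]$ is a finite Poisson homomorphism.
\end{prop}

\begin{proof}
The normalizer of $F$ in $\bar A'$ is finite. By Luna's criterion, the points of
$(\g')^F$ have closed $A'$-orbits, and hence closed $A$-orbits. Therefore $0$ is the only
point of $\sgot$ at which all invariants of positive degree vanish. This implies that
$\CC[\sgot]$ is a finite $\Prm$-module. The restriction is Poisson by two
applications of Lemma~\ref{lem:res}.

Let $y\in\sgot$ and $\xi\in\agot$. The number $\tr\xi\,y$ does not change if we
replace $\xi$ by its projection to $\agot^L$, then restrict it to $V'$, and then
average it over $F$. The result is an $F$-invariant element of the Lie algebra of $A'$, which must be
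a scalar. Since $\tr y=0$, we get $\tr\xi\,y=0$.
\end{proof}

The next theorem is the key step. It turns single-valuedness modulo $A$ into
single-valuedness of the solutions themselves.

\begin{thm}\label{thm:lift}
Let $(V,A)$ be a pair and $F\subset\bar A$ a finite subgroup. Suppose that
\begin{itemize}
\item[\rm(i)] $\bar A$ acts freely on a nonempty Zariski open subset of $\g$;
\item[\rm(ii)] the centralizer of $F$ in $\bar A$ is trivial;
\item[\rm(iii)] some point of $\g^F$ has a finite stabilizer in $\bar A$.
\end{itemize}
If $h\in\Prm$ is single-valued, then $T_c(x)=x$ for all loops $c$ and all
$x\in\Omega_c\cap\g^F$.
\end{thm}

\begin{proof}
By (ii) and Luna's criterion, all points of $\g^F$ have closed orbits. By (iii), the stable
points are dense in $\g^F$, so we may assume that $x$ is stable.

Let $\Omega$ be the set of stable points of $\Omega_c$. For $y\in\Omega$ the
point $T_c(y)$ has the same invariants as $y$, and so lies in the orbit of $y$. By (i),
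there is an $A$-stable Zariski open set $\g^{\rm f}\ne\emptyset$ of stable points with
trivial stabilizers. The map
\[
\bar A\times\g^{\rm f}\to\g^{\rm f}\times\g^{\rm f},\qquad (a,y)\mapsto(a\cdot y,y),
\]
is a proper injective immersion. Hence
\[
T_c(y)=a(y)\cdot y,\qquad y\in\Omega\cap\g^{\rm f},
\]
for a unique holomorphic map $a$ with values in $\bar A$. The action on the stable points is
proper, so $a$ is bounded near every point of $\Omega$. Since $\bar A$ is
an affine variety, the Riemann extension theorem extends $a$ to $\Omega$.

The equivariance of $T_c$ and the uniqueness of $a$ give
$a(g\cdot y)=g\,a(y)\,g^{-1}$ for $g\in\bar A$. By continuity this holds for all
$y\in\Omega$. Taking $y=x$ and $g\in F$, we see that $a(x)$ centralizes $F$.
Hence $a(x)=1$.
\end{proof}

\section{Icosahedral subalgebras}
\label{sec:ico}
\setcounter{equation}{0}

\subsection{Hamiltonians on $\sll_2$}

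Denote by $q(x)=\det x$ the Casimir function on $\sll_2$. An {\it icosahedral
group\/} is a subgroup of $PGL_2(\CC)$ isomorphic to the alternating group of degree five.
Each of its orbits on $\PP^1$ has at least $12$ points.

\begin{lem}\label{lem:sl2}
Let $h\in\CC[\sll_2]$ be invariant under an icosahedral group. If all return maps of the
Euler equation of $h$ are the identity, then $h\in\CC[q]$.
\end{lem}

\begin{proof}
Suppose that $h\notin\CC[q]$. Write $h$ as a combination of harmonic polynomials with
coefficients in $\CC[q]$, and substitute a generic number $q_0$ for $q$. We get an
invariant harmonic polynomial $g$ of some degree $d\geqslant1$. The Euler equations of $h$
and $g$ agree on the quadric $q=q_0$. After rescaling $x$ and the time, we find that the equation of
$\ve^d g(x/\ve)$ has trivial return maps on the quadric $q=\ve^2q_0$. Let $\ve\to0$.
By the continuous dependence of solutions on the data, the top component
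$g_d$ of $g$ has trivial return maps on the cone $q=0$.

Parametrize this cone by
\[
x=\begin{pmatrix}uv&-u^2\\ v^2&-uv\end{pmatrix}.
\]
Then $g_d$ becomes a nonzero binary form $\Phi(u,v)$ of degree $2d$. Up to a constant
rescaling of the time, the equation becomes $\dot u=\Phi_v$, $\dot v=-\Phi_u$.
Choose the coordinates so that $v=0$ is a root of $\Phi$, and let $m$ be its multiplicity.
The divisor of $\Phi$ is invariant under the icosahedral group, so $2d\geqslant 12m$.

The curve $\Phi=1$ has a branch at infinity on which $v/u\to0$. Let $z$ be a local
parameter on this branch and let $r$ be the order of the pole of $u$. Since
$u^{2d-m}v^m$ tends to a nonzero constant, $v$ has a zero of order $r(2d-m)/m$.
Moreover, $\Phi_v\sim m/v$, and so
\[
dt=\frac{du}{\Phi_v}\sim\frac{v\,du}{m}.
\]
Thus $t$ is holomorphic in $z$, and we can choose $z$ so that
\[
t-t_0=z^e,\qquad e=\frac{r\,(2d-2m)}{m}\geqslant 10\,r.
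\]
When $t$ goes once around $t_0$ along a small circle, the leading term of $u^2$ is
multiplied by $\exp(-4\pi i r/e)$. This factor is not $1$, because $0<2r/e\leqslant1/5$.
Hence $x$ does not return to its initial value, a contradiction.
\end{proof}

\subsection{Three basic pairs}

Let $U=\CC^5$ have the basis $e_j$, $j\in\FF_5$, and put $\zeta=\exp(2\pi i/5)$. For
$p=(a,b)\in\FF_5^2$ define
\[
w(p)\,e_j=\zeta^{\,bj+ab/2}\,e_{j+a},
\]
where the exponent is computed in $\FF_5$. These unitary operators form a basis of
$\End U$ and satisfy
\begin{equation}\label{weyl}
w(p)\,w(p')=\zeta^{\,[p,p']}\,w(p+p')
\end{equation}
for a nondegenerate alternating form $[\ ,\ ]$. Hence for every $\gamma\in SL_2(\FF_5)$
there is an operator $\rho(\gamma)$ with
$\rho(\gamma)\,w(p)\,\rho(\gamma)^{-1}=w(\gamma p)$. We take for $\rho(-1)$ the involution
$e_j\mapsto e_{-j}$. Its eigenspaces have the dimensions $3$ and $2$.

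Consider the following pairs, each with a family of operators $D(p)$ and $\wh\gamma$ in $A$.

\smallskip\noindent
(K) $V=U\ot U$, and $A$ is the image of $GL(U)\times GL(U)$. Put
\[
D(p)=w(p)\ot w(p),\qquad D'(p)=w(p)\ot w(-p),\qquad
\wh\gamma=\rho(\gamma)\ot\rho(\gamma).
\]

\noindent
($\Lambda$) $V=\Lambda^2U$, and $A$ is the image of $GL(U)$. The operators $D(p)$ and
$\wh\gamma$ are the restrictions of those in (K).

\smallskip\noindent
(M) $V=\End U$, and $A$ is the group of monomial matrices in the basis $w(p)$. Put
\[
D(p)\,y=w(p)\,y,\qquad D'(p)\,y=y\,w(p),\qquad
\wh\gamma\,y=\rho(\gamma)\,y\,\rho(\gamma)^{-1}.
\]

In each case let $F\subset\bar A$ be the finite group generated by the images of the $D(p)$ and
of $\wh{-1}$. It is normalized by all $\wh\gamma$.

\begin{prop}\label{prop:basic}
In the cases {\rm (K)}, $(\Lambda)$ and {\rm (M)} the conditions
{\rm (i)--(iii)} of Theorem~\ref{thm:lift} hold. Moreover, $\g^F$ has an ideal
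$\sgot\cong\sll_2$ on which the $\wh\gamma$ act as an icosahedral group.
\end{prop}

\begin{proof}
We first describe $\g^F$. In the cases (K) and (M) the operators $D(p)$ commute with the $D'(p')$.
Each of the two families satisfies relations of the form \eqref{weyl} with a nondegenerate form, and so spans a
full matrix algebra of size five. Hence $V=U_1\ot U_2$, where the $D(p)$ span
$\End U_1$ and the $D'(p)$ span $\End U_2$. Conjugation by $\wh\gamma$ takes $D(p)$ and $D'(p)$
to $D(\gamma p)$ and $D'(\gamma p)$. Therefore $\g^F$ is spanned by the elements
\[
E(p)=D'(p)+D'(-p).
\]
It is the centralizer of an involution in $\End U_2$, and it has dimension $13$. So
$\g^F\cong\gl_3\oplus\gl_2$. The group $SL_2(\FF_5)$ has two orbits on $\FF_5^2$.
Its invariants in $\g^F$ thus form a two-dimensional space, which must be the center.
It follows that the simple group $PSL_2(\FF_5)$ acts faithfully on the ideal $\sgot=\sll_2$,
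so that it acts as an icosahedral group. It also follows that $E(p)$ is not central for $p\ne0$.

In the case (K), the flip of the tensor factors commutes with the $D(p)$ and takes $D'(p)$ to
$D'(-p)$. Hence $\Lambda^2U=U_1\ot\CC^2$, and in the case ($\Lambda$) the algebra $\g^F$ is
the summand $\gl_2$ found above. It is spanned by $1$ and the restrictions of the $E(p)$ with $p\ne0$.
These restrictions are conjugate to each other, so none of them is a scalar.

(i) In the case (M), a matrix with distinct diagonal entries and no zero entries has a
trivial stabilizer in $\bar A$. In the other two cases, the component in $\agot$ of a generic
$x$ is regular semisimple, and its stabilizer is a maximal torus of $\bar A$. Each simple factor of the adjoint
group $\bar A$ acts nontrivially on $\agot^{\perp}$. So the torus acts on $\agot^{\perp}$ faithfully,
and hence generically freely.

(ii) If an element of $GL(U)$ commutes with all $w(p)$ up to scalars, then it is a multiple of some
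$w(p_0)$, by \eqref{weyl} and Schur's lemma. It commutes with $\rho(-1)$ up to a scalar only if
$p_0=0$. This settles the cases (K) and ($\Lambda$). In the case (M), the same argument shows
that an element centralizing $F$ is the product of some $D(p_0)$ and a right multiplication.
Being monomial, it is a multiple of $D(p_0)D'(p_1)$. It commutes with $\wh{-1}$ up to a scalar only if
$p_0=p_1=0$.

(iii) In the case (M), take $x=E(1,0)+E(0,1)$. The graph of the nonzero entries of this matrix is connected.
So the only diagonal matrices commuting with $x$ are scalars.

In the case (K), take a generic $x\in\g^F$. Its centralizer in $\agot$ is stable under conjugation
by the $D(p)$, and so is spanned by their common eigenvectors. Apart from the scalars, such eigenvectors in $\agot$ have the form
\[
\alpha\,w(2p)\ot1+\beta\,1\ot w(2p)=D(p)\big(\alpha\,D'(p)+\beta\,D'(-p)\big),\qquad p\ne0.
\]
Suppose that this element commutes with $x$. Then so does $\alpha\,D'(p)+\beta\,D'(-p)$.
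Since $x$ has distinct eigenvalues on $U_2$, its centralizer in $\End U_2$ lies in $\g^F$. Hence
$\alpha=\beta$. But a generic $x$ commutes with none of the finitely many noncentral elements $E(p)$.
So $\alpha=\beta=0$. In the case ($\Lambda$) the eigenvectors are the multiples of $D(p)E(p)$, and
the last step applies again.
\end{proof}

\subsection{Tensor representations}

Now let $V$ be as in \eqref{mainpairs}, and let $A$ be the image of
$GL_{n_1}\times\dots\times GL_{n_r}$. Put $d=|\nu_1|+\dots+|\nu_r|$. Denote by $N_k$ the group
of monomial $k\times k$ matrices.

\begin{prop}\label{prop:mono}
If $d\geqslant2$ and $n_i\geqslant k\,|\nu_i|$ for all $i$, then $(\CC^k,N_k)$ is a section of $(V,A)$.
\end{prop}

\begin{proof}
Write $\CC^{n_i}=U_{i0}\oplus U_{i1}\oplus\dots\oplus U_{ik}$, where $\dim U_{ia}=|\nu_i|$ for
$a\geqslant1$. Split each such $U_{ia}$ into subspaces whose dimensions are the column lengths of
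$\nu_i$. For fixed $a\geqslant 1$, let $M_a$ be the product of the general linear groups of all these subspaces,
for all $i$. Let $\delta_a:M_a\to\CC^{\times}$ be the product of the determinants. Take for $L$ the image in $A$ of
\[
\widetilde L=\prod_{i=1}^r GL(U_{i0})\times\prod_{a=1}^k\ker\delta_a.
\]
As a module over $M_1\times\dots\times M_k$, the space $V^L$ is a sum of characters
$\prod_a\delta_a^{\,m_a}$. We have $m_a\geqslant0$ because $V$ is polynomial. Both $V$ and $\delta_a$
have degree $d$, so $\sum_a m_a=1$. The character $\delta_a$ occurs exactly once, since
the Schur function $s_{\nu}$ occurs exactly once in the product of the elementary symmetric functions
indexed by the column lengths of $\nu$. Thus $V^L$ has a basis $v_1,\dots,v_k$ with
$v_a\in\bigotimes_i S^{\nu_i}U_{ia}$. The groups $M_a$ and the permutations of the blocks normalize $L$,
and they induce the whole group $N_k$.

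It remains to show that an element of $A$ preserving $V^L$ permutes the lines $\CC v_a$.
For $v\in V$, let $\supp v$ be the smallest subspace $W\subset\CC^{n_1}$ such that
\[
v\in S^{\nu_1}W\ot S^{\nu_2}\CC^{n_2}\ot\dots\ot S^{\nu_r}\CC^{n_r}.
\]
The dimension of $\supp v$ is an $A$-invariant. If $v=\sum c_av_a$, then $\supp v$ is
$\widetilde L$-stable. As $d\geqslant2$, the group $\ker\delta_a$ has no nonzero invariants in $U_{1a}$,
while it acts trivially on the other blocks. So $\supp v$ is stable under the projection onto each $U_{1a}$
with $a\geqslant1$. This projection takes $v$ to $c_av_a$. Therefore
\[
\supp v=\bigoplus_{c_a\ne0}\supp v_a.
\]
All summands have the same positive dimension. Hence the multiples of the $v_a$ are
characterized as the nonzero vectors of $V^L$ with a support of the smallest dimension.
\end{proof}

\begin{thm}\label{thm:ico}
Suppose that one of the following holds:
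\begin{itemize}
\item[\rm(a)] $V=\CC^m\ot\CC^n$ with $m,n\geqslant5$;
\item[\rm(b)] $V=\Lambda^2\CC^n$ with $n\geqslant5$;
\item[\rm(c)] $V$ is given by \eqref{mainpairs} with $d\geqslant2$ and $n_i\geqslant25\,|\nu_i|$ for all $i$.
\end{itemize}
Then there is a subalgebra $\sgot\cong\sll_2$ of $\g$ such that the restriction
$\Prm\to\CC[\sgot]$ is a finite Poisson homomorphism and takes every single-valued
element into $\CC[q]$.
\end{thm}

\begin{proof}
In the case (a) take $L=GL_{m-5}\times GL_{n-5}$, so that $V^L=\CC^5\ot\CC^5$. An element of $A$
preserving $V^L$ preserves both subspaces $\CC^5$. Hence (K) is a section of $(V,A)$.
In the same way, $L=GL_{n-5}$ makes ($\Lambda$) a section in the case (b). In the case (c),
the pair (M) is a section by Proposition~\ref{prop:mono} with $k=25$.

Denote this section by $(V',A')$, and take $F$ and $\sgot$ from
Proposition~\ref{prop:basic}. The restriction to $\sgot$ is finite and Poisson by
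Proposition~\ref{prop:rigid}. Let $h\in\Prm$ be single-valued. By (ii), (iii) and Luna's criterion,
$\g'$ has a stable point. So $h|_{\g'}$ is single-valued by Proposition~\ref{prop:sec}. By
Theorem~\ref{thm:lift} and Lemma~\ref{lem:res}, all return maps of $h|_{\sgot}$ are the identity.
Finally, $h|_{\sgot}$ is invariant under the $\wh\gamma\in A'$, and Lemma~\ref{lem:sl2} applies.
\end{proof}

\begin{cor}\label{cor:gen}
In the cases {\rm (a)--(c)}, the algebra $\Prm$ is not integral over the Poisson subalgebra generated
by all single-valued elements.
\end{cor}

\begin{proof}
Otherwise $\CC[\sgot]$ would be integral over $\CC[q]$.
\end{proof}

In general, the orbits in $\sgot$ give only special subvarieties of the symplectic reductions.
In the following example they fill a whole reduction. Let $V=\Lambda^2\CC^5$, and let $\mathcal O$
be the set of Hermitian involutions of $V$ with zero trace. It is an orbit of the unitary group of $V$,
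and it is identified with the Grassmannian ${\rm Gr}(5,V)$. By the Kempf--Ness theorem
\cite[Chapter~8]{mfk:gi}, the reduced space
\[
\mathcal R=(\mathcal O\cap\agot^{\perp})/U(5)
\]
is the quotient ${\rm Gr}(5,V)/\!/SL_5$. The graded components of its coordinate ring are the multiplicity spaces
\begin{equation}\label{multsp}
\Hom_{SL_5}\big(S^{(k,k,k,k,k)}V,\ \CC\big),\qquad k\geqslant0.
\end{equation}

\begin{cor}\label{cor:quintic}
The space $\mathcal R$ is a complex curve, so that the dimensions of the spaces \eqref{multsp} are unbounded.
Every single-valued element of $\Prm$ is constant on $\mathcal R$.
\end{cor}

\begin{proof}
We have $V=U_1\ot\CC^2$, and $\sgot$ is stable under the Hermitian conjugation. The intersection
$\mathcal O\cap\sgot$ is a sphere on which $q$ is constant. In the Grassmannian it is the curve $\PP^1$ formed by the subspaces $U_1\ot\ell$,
where $\ell$ is a line in $\CC^2$. It lies in $\agot^{\perp}$ by Proposition~\ref{prop:rigid}. Its
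generic points have finite stabilizers in $\bar A$, by the proof of Proposition~\ref{prop:basic}. So $\mathcal R$ is an
irreducible projective variety of dimension $25-24=1$. The map $\PP^1\to\mathcal R$ pulls an ample bundle back to an
ample bundle, and hence is surjective. It remains to apply Theorem~\ref{thm:ico}.
\end{proof}

\section{Complete subalgebras}
\label{sec:cs}
\setcounter{equation}{0}

In this section $A$ is connected. Denote by $\mu:\g\to\agot$ the orthogonal projection. For $x\in\g$ put
\[
W_x=\{\xi\in\g\ |\ \mu([\xi,x])=0\},\qquad B_x(\xi,\eta)=\tr x\,[\xi,\eta].
\]
The gradients of the elements of $\Prm$ at $x$ belong to $W_x$, and $B_x(\agot,W_x)=0$.

\begin{defin}\label{def:complete}
A finitely generated graded subalgebra $\Crm\subset\Prm$ is {\it complete\/} if it contains the Casimir functions
of $\g$ and of $\agot$, and for generic $x$ the gradients of its elements span a maximal
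$B_x$-isotropic subspace of $W_x$.
\end{defin}

A complete subalgebra is Poisson-commutative. If the generic stabilizer in $\bar A$ is finite, then the
condition on the gradients of a Poisson-commutative subalgebra says that its transcendence degree takes the largest possible value,
\[
\tfrac12\,(\dim\g+\rk\g-\dim\agot+\rk\agot).
\]
This is the number of labels required in the missing label problem, the Casimir functions included.

Let $\omega$ be the symplectic form on the adjoint orbits in $\g$, given by
$\omega([\xi,x],[\eta,x])=B_x(\xi,\eta)$. Let $\omega'$ be the corresponding form for $\agot$.
Fix a complete subalgebra $\Crm$ and let $f:\g\to\Spec\Crm$ be the natural map. Choose a nonempty Zariski open set
$\g^{\circ}\subset\g$ on which $x$ and $\mu(x)$ are regular semisimple and the gradient condition of
Definition~\ref{def:complete} holds.

\begin{lem}\label{lem:fiber}
The form $\omega-\mu^*\omega'$ vanishes on the fibers of $f$ in $\g^{\circ}$.
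\end{lem}

\begin{proof}
Let $v$ be a tangent vector at $x\in\g^{\circ}$ which is annihilated by the differentials of all elements of $\Crm$.
Since $\Crm$ contains the Casimir functions, we have $v=[\xi,x]$ and $\mu(v)=[\xi_0,\mu(x)]$ for some
$\xi\in\g$ and $\xi_0\in\agot$. Then $\xi_1=\xi-\xi_0$ lies in $W_x$. For $h\in\Crm$ we get
\[
0=dh(v)=B_x(\nabla h,\xi)=B_x(\nabla h,\xi_1).
\]
By maximality, $\xi_1$ belongs to the span of the gradients. For a second such vector
$[\eta,x]$, with $\eta=\eta_0+\eta_1$, this gives
\[
B_x(\xi,\eta)=B_x(\xi_0,\eta_0)=\tr\mu(x)\,[\xi_0,\eta_0],
\]
as required.
\end{proof}

To pass to the limit in this identity we use the Grothendieck--Springer resolution. Put $G=GL(V)$.
Let $\bgot=\mathfrak h\oplus\mathfrak n$ be a Borel subalgebra of $\g$, and define a regular $2$-form on $G\times\bgot$ by
\[
\beta=-d\,\tr\big(b\,g^{-1}dg\big).
\]
Define $\beta'$ on $A\times\bgot'$ in the same way, where $\bgot'$ is a Borel subalgebra of $\agot$.

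\begin{lem}\label{lem:springer}
Suppose that a smooth variety is mapped to $G\times\bgot$ in such a way that the $\mathfrak h$-component of $b$ is constant and
$x=g\,b\,g^{-1}$ stays in one orbit. Then $\beta$ and $x^*\omega$ have the same pullback.
The same is true for $\beta'$ and $\omega'$.
\end{lem}

\begin{proof}
For two tangent vectors, write $g^{-1}dg=\kappa_i$ and $db=[\tau_i,b]$, where $i=1,2$. The value of $x^*\omega$ is
\[
\tr b\,[\kappa_1+\tau_1,\kappa_2+\tau_2].
\]
The term $\tr b\,[\tau_1,\tau_2]$ vanishes, because the intersection of an orbit with a coset of $\mathfrak n$ in $\bgot$
is isotropic \cite[Section~3.3]{cg:rt}. The other three terms add up to the value of $\beta$, by the
Maurer--Cartan equation.
\end{proof}

\begin{thm}\label{thm:restr}
Suppose that $\Prm$ is a free module over a complete subalgebra $\Crm$. Let $\sgot$ be as in
Proposition~\ref{prop:rigid}. Then the restriction of $\Crm$ to $\sgot$ is a Poisson-commutative algebra of
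transcendence degree $\frac12(\dim\sgot+\rk\sgot)$.
\end{thm}

\begin{proof}
The restriction is Poisson-commutative by Proposition~\ref{prop:rigid}, so its transcendence degree is at most
the stated number. Let $\Lambda\subset\sgot$ be the set where all elements of $\Crm$ of positive degree vanish.
It consists of nilpotent elements. We shall show that $\Lambda$ meets each nilpotent orbit of $\sgot$ in an
isotropic subvariety. As there are finitely many such orbits, this gives
$\dim\Lambda\leqslant\frac12(\dim\sgot-\rk\sgot)$. The generic fibers of $f|_{\sgot}$ have dimension at most
$\dim\Lambda$, and the theorem follows. So let $Y$ be an irreducible subvariety of $\Lambda$ contained in one orbit.

Over a nonempty open subset of $\Spec\Crm$, the set $\g^{\circ}$ is dense in every fiber of $f$. Choose a
smooth connected curve $D$, a point $o\in D$, and a map $D\to\Spec\Crm$ which takes $o$ to the vertex and
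$D\setminus o$ into this open subset. Denote by $\g_D$ and $X_D$ the base changes to $D$ of $\g$ and of $X=\Spec\Prm$.
Then $X_D$ is the quotient of $\g_D$ by $A$. Let $N\subset\g_D$ be the closure of the part lying over $D\setminus o$.
It is closed and $A$-stable, so its image in $X_D$ is closed. By freeness, $X_D$ is flat over $D$, and the part
over $D\setminus o$ is dense in it. Thus $N$ maps onto $X_D$, and so contains all closed orbits.
By Proposition~\ref{prop:rigid}, we get $Y\times\{o\}\subset N$.

Consider the variety $\Sigma$ of all tuples
\[
\big((x,s),\,g,\,b,\,g',\,b'\big)\in\g_D\times G\times\bgot\times A\times\bgot'
\]
such that
\[
s\ne o,\qquad x\in\g^{\circ},\qquad x=g\,b\,g^{-1},\qquad \mu(x)=g'\,b'\,(g')^{-1}.
\]
Its closure $\bar\Sigma$ is stable under the two Borel subgroups. Since flag varieties are projective, the image of
$\bar\Sigma$ in $\g_D$ is closed, and hence equals $N$. Choose an irreducible subvariety $Y'\subset\bar\Sigma$ which dominates
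$Y\times\{o\}$, and an irreducible component of $\bar\Sigma$ which contains $Y'$. This component dominates $D$.
By blowing up $Y'$ and resolving singularities, we get a smooth variety $\wh\Sigma$, birational to the component,
with a prime divisor $E$ which dominates $Y'$.

On a general fiber of $\wh\Sigma\to D$ the Casimir functions of $x$ and $\mu(x)$ are constant. So the Cartan components of $b$
and $b'$ are locally constant there. By Lemmas~\ref{lem:fiber} and~\ref{lem:springer}, the form $\beta-\beta'$ vanishes on such
a fiber. If $s$ is a local parameter on $D$ at $o$, this means that $(\beta-\beta')\wedge ds=0$. Near a general point of $E$ we have
$s=z^m$, where $z$ is a local analytic equation of $E$. Hence $(\beta-\beta')\wedge dz=0$, and the pullback of
$\beta-\beta'$ to $E$ vanishes.

On $E$ we have $\mu(x)=0$ by Proposition~\ref{prop:rigid}, so that $b'=0$ and $\beta'=0$. Moreover, $b$ is nilpotent, and on a
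dense open subset of $E$ the point $x$ lies in $Y$. By Lemma~\ref{lem:springer}, the pullback of $\omega|_Y$ to this subset is zero.
Since $E$ dominates $Y$, we conclude that $Y$ is isotropic.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
In the cases {\rm (a)--(c)} of Theorem~\ref{thm:ico}, the Poisson centralizer $\Prm$ is not free over any
complete subalgebra generated by single-valued elements. In particular, it is not free over any complete
subalgebra which defines an algebraically completely integrable system.
\end{thm}

\begin{proof}
Let $\Crm$ be such a subalgebra, and let $\sgot\cong\sll_2$ be as in the proof of Theorem~\ref{thm:ico}. The restriction of $\Crm$
to $\sgot$ lies in $\CC[q]$. If $\Prm$ were free over $\Crm$, this restriction would have transcendence degree two by
Theorem~\ref{thm:restr}.
\end{proof}

\begin{remark}\label{rem:quantum}
The theorem applies to the graded algebra associated with any commutative subalgebra of $\U(\g)^{\agot}$.
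So it excludes all quantizations of such systems as well, with no bound on the orders of the operators and
no self-adjointness assumption.
\end{remark}

Finally, we record what Theorem~\ref{thm:restr} gives when no condition is imposed on the flows.

\begin{thm}\label{thm:univ}
Let $\Gamma$ be a finite group and $E$ an irreducible representation of $\Gamma$ with $\dim E\geqslant2$.
Let $V$ be given by \eqref{mainpairs} with $d\geqslant2$ and $n_i\geqslant|\Gamma|\cdot|\nu_i|$ for all $i$.
If $\Prm$ is free over some complete subalgebra, then $\CC[\sll(E)]^{\Gamma}$ contains a Poisson-commutative subalgebra
of the maximal transcendence degree $\frac12(\dim\sll(E)+\rk\sll(E))$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:mono}, the group algebra $V'=\CC[\Gamma]$, together with the group $A'$ of monomial matrices in the basis $\Gamma$,
is a section of $(V,A)$. Let $F\subset\bar A'$ be the group of left translations. The only diagonal matrices which commute with them are scalars,
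so $F$ has a finite centralizer. The algebra $(\g')^F$ is spanned by the right translations and is isomorphic to
$\CC[\Gamma]$. Thus it has an ideal $\sgot=\sll(E)$. The right translations belong to $A'$ and act on $\sgot$ by conjugation
through the representation $E$. Hence the elements of $\Prm$ restrict to $\Gamma$-invariants on $\sgot$.
Now apply Theorem~\ref{thm:restr}.
\end{proof}

In particular, a free solution of the Kronecker problem for $V=\CC^n\ot\CC^n$ and all $n$ would give
complete families of complex polynomials for all the spaces $SU(E)/\Gamma$ in the conjecture of \cite{bj:ci}.
We do not know whether such families always exist.

\end{document}
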